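\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bF}{\overline F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{E}

\title{Peaks-Over-Threshold Modelling of Arbitrary Order\\ for Heavy-Tailed Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
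Bias-reduced estimators of a positive extreme value index remove the leading term from an expansion of the tail. They are asymptotically unbiased only while the number of exceedances stays below a fractional power of the sample size $n$. We fit any number of terms, with unknown exponents. For tails with a convergent expansion, such as the Burr, Fr\'echet, generalized Pareto and Student tails, the estimators are asymptotically normal and centred for \emph{every} intermediate number of exceedances. A version without tuning parameters converges at the rate $n^{-1/2}(\log n)^{1/|\rho|}$, where $\rho$ is the unknown second-order parameter. This rate is optimal. We also determine exactly which rates are attainable under expansions of finite or infinite order, and under the second-order condition alone.
\end{abstract}

\section{Introduction}

Inference on a heavy tail usually rests on the $k$ largest of $n$ observations, whose ratios to the threshold are approximately Pareto distributed. The error of this approximation limits the size of $k$, and with it the precision of estimators of the extreme value index $\gamma>0$. \citet{BJS} enlarged the Pareto model by a second-order term. Their Theorem~3.1 states that the parameter estimators of the resulting extended Pareto distribution (EPD) are asymptotically normal and centred, provided that $\sqrt k\,a(n/k)$ has a finite limit. Here $a$ measures the deviation from a Pareto tail. If $a(y)$ is of the order $y^{-r}$, this confines $k$ to $O(n^{2r/(2r+1)})$. Recent work on the EPD, such as \citet{Zhou}, is set in the same regime.

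A third-order condition allows for larger $k$. Related results, some of which also retain the asymptotic variance of the Hill estimator, are found in \citet{FH}, \citet{GM}, \citet{CGP}, \citet{CGH} and \citet{dHMZ}. The latest we know of is \citet{HCG}. For the standard heavy-tailed families, the range obtained is $k=O(n^{4r/(4r+1)})$, and a bias generally reappears at its upper end. The obstacle to going further is that each new correction brings new tail parameters to be estimated.

Our aim is to remove the restriction on $k$ wherever this is possible. Theorem~\ref{T:main} extends the trivariate limit theorem of \citet{BJS} in two directions. If the tail has an expansion in unknown powers up to order $\beta$, the theorem holds for $k=O(n^{2\beta/(2\beta+1)})$. If the tail has a convergent expansion in the powers of its second-order term, as all the examples in their Table~1 do, it holds for every intermediate sequence $k$. In the latter case, Theorem~\ref{T:adapt} provides a data-driven estimator with error $O_p\{n^{-1/2}(\log n)^{1/r}\}$.

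One would like to reach the rate $n^{-1/2}$, or to enlarge the range of $k$ without assuming more than second-order behaviour. Theorem~\ref{T:opt} shows that no estimator can do either, and that each of the rates above is the best possible.

Several of the tools are borrowed. Our estimators are kernel estimators in the sense of \citet{CDM}, derived from the exponential regression model of \citet{BDGM} and \citet{FH}. The weights are M\"untz--Legendre polynomials \citep{BEZ}. Exponents are estimated at a lower threshold than $\gamma$, as in \citet{GM}, in one case by a form of Prony's method. Regression on a prescribed trigonometric expansion of the slowly varying part was used by \citet{HM}. A degree of the order $\log n$ is familiar from the estimation of analytic densities \citep{IK}, and the threshold is selected by the method of \citet{Lepski}.

Section~\ref{S:model} introduces the classes of tails. Section~\ref{S:par} constructs the estimators and states their asymptotics. Section~\ref{S:compar} compares them with earlier ones and gives the converse results. The appendices contain an approximation for weighted sums of log-spacings, followed by the proofs of the theorems.

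\section{Extended Pareto Tails of Arbitrary Order}\label{S:model}

Let $F$ be a distribution function with $\bF(x)=1-F(x)\sim Cx^{-1/\gamma}$ as $x\to\infty$. Since only the upper tail matters, we assume $F(0)=0$. Put $U(y)=\inf\{x:F(x)\ge1-1/y\}$ and define $\delta$, $a$ and $\eta$ by
\[
\bF(x)=Cx^{-1/\gamma}\{1+\delta(x)/\gamma\},\qquad
U(y)=(Cy)^\gamma\{1+a(y)\},\qquad \eta(t)=\log\{1+a(1/t)\}.
\]
Thus $\log U(1/t)=\gamma\log(C/t)+\eta(t)$. The class $\cF(\gamma,\tau)$ of \citet{BJS} consists of those $F$ for which $\delta$ is eventually nonzero, of constant sign, and regularly varying in absolute value with index $\tau<0$. By their Lemma~2.4, the same is then true of $a$, with index $\rho=\gamma\tau$. We write $r=-\rho>0$ throughout.

\begin{definition}
For $\beta>0$, the class $\cE(\beta)$ consists of all $F$ such that
\[
\eta(t)=\sum_{j=1}^d c_jt^{\lambda_j}+o(t^\beta),\qquad t\downarrow0,
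\]
for some $d\ge0$, $0<\lambda_1<\dots<\lambda_d\le\beta$ and $c_j\ne0$. Put $\cE(\infty)=\bigcap_\beta\cE(\beta)$. The class $\cA(\rho)$ consists of all $F$ such that $\eta(t)=\sum_{j\ge1}c_jt^{jr}$ for small $t$, the series being convergent and $c_1\neq0$.
\end{definition}

In these classes, $\gamma$, $C$, $d$, the coefficients, the exponents $\lambda_j$ and the radius of convergence are all free. Membership can be read off from the tail function.

\begin{proposition}\label{P:class}
\emph{(a)} If $\bF(x)=Cx^{-1/\gamma}f(x^\tau)$ for large $x$, with $\tau<0$, $f$ analytic at $0$, $f(0)=1$ and $f'(0)\ne0$, then $F\in\cA(\gamma\tau)$.

\emph{(b)} If $\bF(x)=Cx^{-1/\gamma}\{1+\sum_{i=1}^pd_ix^{\tau_i}+o(x^{-\beta/\gamma})\}$ with all $\tau_i<0$, then $F\in\cE(\beta)$.
\end{proposition}

\begin{proof}
Suppose that $\bF(x)=Cx^{-1/\gamma}f(x^{\tau_1},\dots,x^{\tau_p})$ for large $x$, with $f$ analytic at the origin and $f(0)=1$. With $v_i=(C/t)^{\gamma\tau_i}$, the equation $\bF(U(1/t))=t$ reads
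$\eta=\gamma\log f(v_1e^{\tau_1\eta},\dots,v_pe^{\tau_p\eta})$.
By the analytic implicit function theorem, $\eta$ is a convergent power series in $v_1,\dots,v_p$. For $p=1$ its first coefficient is $\gamma f'(0)$, which gives (a). We also obtain (b) when there is no remainder. In that case $\mathrm d\log\bF(x)/\mathrm d\log x\to-1/\gamma$, so a relative perturbation $o(x^{-\beta/\gamma})$ of $\bF$ changes $\log U(1/t)$ by $o(t^\beta)$.
\end{proof}

Table~\ref{tab} lists members of $\cA(\rho)$. By part (b), their translates and finite mixtures belong to $\cE(\infty)$.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\hline
distribution & $f(z)$ & $\gamma$ & $\tau$ & $\rho$\\ \hline
Burr$(\gamma,\rho,b)$ & $(1+bz)^{1/\rho}$ & $\gamma$ & $\rho/\gamma$ & $\rho$\\
Fr\'echet$(\alpha)$ & $(1-e^{-z})/z$ & $1/\alpha$ & $-\alpha$ & $-1$\\
GPD$(\gamma,\sigma)$ & $(1+\sigma z/\gamma)^{-1/\gamma}$ & $\gamma$ & $-1$ & $-\gamma$\\
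Student-$t_\nu$ & $\nu\int_0^1u^{\nu-1}(1+\nu zu^2)^{-(\nu+1)/2}\rmd u$ & $1/\nu$ & $-2$ & $-2/\nu$\\ \hline
\end{tabular}
\caption{The function $f$ of Proposition~\ref{P:class}(a) for some standard families.}\label{tab}
\end{table}

\section{Parameter Estimation}\label{S:par}

Let $X_{1:n}\le\dots\le X_{n:n}$ be the order statistics of a random sample from $F$. A sequence of integers $k=k_n$ is \emph{intermediate} if $k\to\infty$ and $k/n\to0$. Collect the scaled log-spacings in a step function on $(0,1]$:
\[
Y_k(t)=i\log(X_{n-i+1:n}/X_{n-i:n}),\qquad t\in I_i=((i-1)/k,\,i/k],\quad i=1,\dots,k.
\]
If $\eta(kt/n)\approx\sum_jb_jt^{\lambda_j}$, then $Y_k(t)$ is approximately exponential with mean $\gamma-\sum_j\lambda_jb_jt^{\lambda_j}$. We estimate $\gamma$ and $\sum_jb_j$ by least squares, which can be done in closed form.

Write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(0,1)$, and let $\cM h(s)=\int_0^1h(t)t^s\rmd t$. For a finite list $\Lambda$ of nonnegative numbers, repetitions allowed, define
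\begin{equation}\label{E:phi}
B_\Lambda(s)=\prod_{\lambda\in\Lambda}\frac{\lambda-s}{\lambda+1+s},\qquad
\cM\phi_\Lambda(s)=\frac{B_\Lambda(s)}{1+s},\qquad
\psi_\Lambda(t)=\phi_\Lambda(t)-\int_0^1\phi_\Lambda(ut)\rmd u .
\end{equation}
Partial fractions give $\phi_\Lambda$ as a linear combination of $1$ and the $t^\lambda$, with logarithmic factors in case of repetitions. If all entries are positive, put
\[
\sigma_\Lambda=\prod_{\lambda\in\Lambda}\Bigl(1+\frac1\lambda\Bigr),\qquad
A_\Lambda=\sum_{\lambda\in\Lambda}\Bigl(\frac1\lambda+\frac1{1+\lambda}\Bigr).
\]
Given a list $\hL$ of estimated exponents, the estimators are
\begin{equation}\label{E:est}
\hat\gamma=\sigma_{\hL}\ip{\phi_{\hL}}{Y_k},\qquad
\hat\eta=A_{\hL}\hat\gamma+\sigma_{\hL}\ip{\psi_{\hL}}{Y_k}.
\end{equation}
The empty list gives the Hill estimator. The target of $\hat\eta$ is the EPD parameter $\delta_n=\delta(X_{n-k:n})$ on a logarithmic scale, $\eta_n=\gamma\log(1+\delta_n/\gamma)$. As in \citet{BJS}, put $Z_{k,n}=\sqrt k\{n\bF(X_{n-k:n})/k-1\}$.

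It remains to estimate the exponents. Let $D_\ell(x)=\log X_{n-\lfloor\ell e^{-x}\rfloor:n}$ for $x\ge0$, and let $S$ be the shift $Sf(x)=f(x+1)$. Minimizers are chosen measurably. Where a formula is undefined, the estimator is given an arbitrary value.

\paragraph{Unrelated exponents.}
Fix $\beta$ and put $n_\beta=\lfloor n^{2\beta/(2\beta+1)}\rfloor$. For $z\in[0,1]^j$, $j\geq0$, let
\[
\Delta(z)=\sup_{0\le x\le1}\Bigl|(S-1)^2\prod_{i=1}^j(S-z_i)\,D_{n_\beta}(x)\Bigr|.
\]
Let $\hat p$ be the smallest $j$ for which $\min_z\Delta(z)\le n_\beta^{-1/2}\log n$, and let $\hat z\in[0,1]^{\hat p}$ be a minimizer. Denote the ordered values of $-\log\hat z_i$ by $\hat\lambda_1\le\dots\le\hat\lambda_{\hat p}$.

\paragraph{Multiples of one exponent.}
With $\ell_0=\lfloor ne^{-\sqrt{\log n}}\rfloor$, define a pilot estimator and a window around it:
\[
\tilde r=\log\left|\frac{(S-1)^2D_{\ell_0}(0)}{(S-1)^2D_{\ell_0}(1)}\right|,\qquad
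J=\bigl\{\mu\ge0:|\mu-\tilde r|\le e^{-(\log n)^{1/3}}\bigr\}.
\]
Put $M=\lceil\log n\rceil$, and let $\hat r_\ell$ minimize $|\ip{\phi_{(0,\mu,2\mu,\dots,M\mu)}}{Y_\ell}|$ over $\mu\in J$.

\begin{theorem}\label{T:main}
Let $k$ be an intermediate sequence, and suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $F\in\cF(\gamma,\tau)$ and $\sqrt k\,a(n/k)=O(1)$. Here $\Lambda=(r)$ and $\hL=(\hat r)$, for any consistent estimator $\hat r$.
\item[(ii)] $F\in\cE(\beta)$ has $p\ge1$ exponents below $\beta$, and $k=o(n_\beta)$. Here $\Lambda=(\lambda_1,\dots,\lambda_p)$ and $\hL=(\hat\lambda_1,\dots,\hat\lambda_{\hat p})$.
\item[(iii)] $F\in\cE(\beta)$ has $p\ge0$ exponents below $\beta$, and $k=O(n_\beta)$. Here $\Lambda=(\lambda_1,\lambda_1,\dots,\lambda_p,\lambda_p,\beta)$ and $\hL=(\hat\lambda_1,\hat\lambda_1,\dots,\hat\lambda_{\hat p},\hat\lambda_{\hat p},\beta)$.
\item[(iv)] $F\in\cA(\rho)$, with no further condition on $k$. Here $\Lambda=(r,2r,\dots,mr)$ and $\hL=(\hat r_\ell,2\hat r_\ell,\dots,m\hat r_\ell)$, where $\ell=\lfloor n/\log(n/k)\rfloor$ and $m=\lceil\log k\rceil$. More generally, $m$ may be any sequence of integers with
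\begin{equation}\label{E:m}
1\le m=O(\log k),\qquad \liminf_{n\to\infty}\frac{(m+1)\,r\log(n/k)}{\log k}>\frac12.
\end{equation}
\end{enumerate}
Then $\sigma_{\hL}/\sigma_\Lambda\to1$ in probability and, as $n\to\infty$,
\begin{equation}\label{E:CLT}
\left(\frac{\sqrt k\,(\hat\gamma-\gamma)}{\gamma\sigma_\Lambda},\
\frac{\sqrt k\,\{\hat\eta-\eta_n-A_\Lambda(\hat\gamma-\gamma)\}}{\gamma(\sigma_\Lambda^2-1)^{1/2}},\
Z_{k,n}\right)\dto N_3(\boldsymbol0,I).
\end{equation}
\end{theorem}

In each case, $\hat\gamma(1\pm z_{\alpha/2}\sigma_{\hL}/\sqrt k)$ is an asymptotic confidence interval of level $1-\alpha$, with $z_{\alpha/2}$ the upper $\alpha/2$ standard normal quantile. In case (iv) with $m=\lceil\log k\rceil$, nothing about $F$ needs to be known, and
\begin{equation}\label{E:sigma}
\sigma_\Lambda=\frac{\Gamma(m+1+1/r)}{m!\,\Gamma(1+1/r)}\sim\frac{m^{1/r}}{\Gamma(1+1/r)}.
\end{equation}

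Put $\hat\delta=\hat\gamma(e^{\hat\eta/\hat\gamma}-1)$. When $\Lambda$ is fixed, the delta method shows that $(\sqrt k(\hat\gamma-\gamma),\sqrt k(\hat\delta-\delta_n),Z_{k,n})$ is asymptotically centred normal with covariance matrix
\[
\begin{pmatrix}
\gamma^2\sigma_\Lambda^2&\gamma^2\sigma_\Lambda^2A_\Lambda&0\\
\gamma^2\sigma_\Lambda^2A_\Lambda&\gamma^2(\sigma_\Lambda^2A_\Lambda^2+\sigma_\Lambda^2-1)&0\\
0&0&1
\end{pmatrix}.
\]
For $\Lambda=(-\rho)$ this is the matrix $\Sigma$ of \citet[Theorem~3.1]{BJS}. Case (i) thus recovers their limit under their hypotheses; the new cases are (ii)--(iv).

The choice of $k$ can be left to the data. For $1\le i\le i_n=\lfloor\log\log n\rfloor$, let $\hat\gamma^{(i)}$ be the estimator \eqref{E:est} with $k=\lfloor ne^{-i}\rfloor$ and $\hL=(\hat r_k,2\hat r_k,\dots,M\hat r_k)$. Put $s_n=n^{-1/2}(\log n)^{1/\tilde r}$. Let $\hat\jmath$ be the smallest $j$ such that $|\hat\gamma^{(j)}-\hat\gamma^{(i)}|\le e^is_n$ for all $j\le i\le i_n$.

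\begin{theorem}\label{T:adapt}
For every $\rho<0$ and every $F\in\cA(\rho)$,
\[
\hat\gamma^{(\hat\jmath)}-\gamma=O_p\bigl\{n^{-1/2}(\log n)^{1/|\rho|}\bigr\},\qquad n\to\infty.
\]
\end{theorem}

The order $\beta$ can be dispensed with too. For $\beta=1,\dots,n$, form the interval $\hat\gamma\pm n_\beta^{-1/2}\log n$ from case (iii) with $k=n_\beta$. Intersect these intervals successively, and take a point in the last non-empty intersection. If $F\in\cE(\infty)$, any fixed number of the intervals contain $\gamma$ with probability tending to one. The error of this estimator is therefore $O_p(n^{-1/2+\epsilon})$ for every $\epsilon>0$.

Both theorems are proved in Appendix~\ref{A:main}.

\section{Comparison of Rates of Convergence}\label{S:compar}

For the Fr\'echet distribution, $r=1$. The second-order theory gives errors of the order $n^{-1/3}$, the third-order theory gives $n^{-2/5}$, and Theorem~\ref{T:adapt} gives $n^{-1/2}\log n$. For the Student-$t_4$ distribution the three rates are $n^{-1/4}$, $n^{-1/3}$ and $n^{-1/2}(\log n)^2$. These statements are asymptotic and pointwise in $F$; we make no claim about moderate samples.

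Asymptotic variances at a common $k$ are a poor basis for comparison, since $k$ can be multiplied by a constant. We therefore ask which normalizations are possible at all. Call an intermediate sequence $\kappa=\kappa_n$ \emph{attainable} on a class of distributions if there are estimators $T_n$ such that $\sqrt\kappa\,(T_n-\gamma)=O_p(1)$ for each $F$ in the class. No uniformity in $F$ is required.

\begin{theorem}\label{T:opt}
Let $\kappa$ be an intermediate sequence, and let $\rho=-r<0$.
\begin{enumerate}
\item[(a)] Let $a_0$ be eventually of constant sign, with $|a_0|$ regularly varying of index $\rho$. On the class of all $F\in\bigcup_{\gamma>0}\cF(\gamma,\rho/\gamma)$ with $a\sim a_0$, the sequence $\kappa$ is attainable if and only if $\sqrt\kappa\,a_0(n/\kappa)=O(1)$.
\item[(b)] On $\cE(\beta)$, it is attainable if and only if $\kappa=O(n^{2\beta/(2\beta+1)})$.
\item[(c)] On $\cE(\infty)$, it is attainable if and only if $\kappa=O(n^{1-\epsilon})$ for some $\epsilon>0$.
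\item[(d)] On $\cA(\rho)$, it is attainable if and only if $\kappa=O\{n(\log n)^{-2/r}\}$. Moreover, estimators with $\sqrt\kappa\,(T_n-\gamma)\dto N(0,\gamma^2)$ for every $F\in\cA(\rho)$ exist if and only if $\kappa=o\{n(\log n)^{-2/r}\}$.
\end{enumerate}
\end{theorem}

By (a), the bound on $k$ in \citet{BJS} cannot be relaxed within their class, whatever the estimator. An additional hypothesis, as in cases (ii)--(iv) of Theorem~\ref{T:main}, is thus unavoidable. By (d), the exponent of the logarithm in Theorem~\ref{T:adapt} is optimal, even when $\rho$ is known.

The necessity in (a) and (b) is a pointwise version of the minimax bounds of \citet{HW} and \citet{Drees}; see also \citet{CK}. The sufficiency in (b) says that any number of unknown powers in front of the remainder costs nothing in rate. The proof is given in Appendix~\ref{A:opt}.

\appendix
\section{Weighted Sums of Log-Spacings}\label{A:spacings}

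The letter $c$ denotes a positive constant that may change from line to line. For $h$ locally absolutely continuous on $(0,1]$, put $\|h\|_*=\|t^{-1/4}h\|+\|t^{3/4}h'\|$. The Cauchy--Schwarz inequality and $h(1)=\int_0^1(th)'$ give
\begin{equation}\label{E:star}
\|h\|+\|th'\|\le\|h\|_*,\qquad |h(1)|\le\|h\|_*,\qquad |h(t)|\le3t^{-1/4}\|h\|_*.
\end{equation}
For lists of equal length, $|\Lambda-\Lambda'|$ denotes their $\ell^1$ distance. Put
\[
\Pi_\Lambda=\prod_{\lambda\in\Lambda}\frac{4\lambda+3}{4\lambda+1},\qquad
N_\Lambda=\Pi_\Lambda\Bigl\{1+\sum_{\lambda\in\Lambda}(1+\lambda)\Bigr\}.
\]
For $\Lambda=(r,\dots,mr)$ or $(0,r,\dots,mr)$, we have $N_\Lambda\le cm^{2+1/(2r)}$.

\begin{lemma}\label{L:weights}
\emph{(a)} We have $\|\phi_\Lambda\|=1$. If all entries of $\Lambda$ are positive, then
\[
\cM\psi_\Lambda(s)=\frac{B_\Lambda(s)-\sigma_\Lambda^{-1}}{s},\quad
\cM\psi_\Lambda(0)=-\frac{A_\Lambda}{\sigma_\Lambda},\quad
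\ip{\phi_\Lambda}{\psi_\Lambda}=0,\quad\|\psi_\Lambda\|^2=1-\sigma_\Lambda^{-2}.
\]
\emph{(b)} There is an absolute constant $c$ such that $\|\phi_\Lambda\|_*\le cN_\Lambda$ and, if $|\Lambda-\Lambda'|\le1$, $\|\phi_\Lambda-\phi_{\Lambda'}\|_*\le cN_\Lambda|\Lambda-\Lambda'|$. The same bounds hold for $\psi$.
\end{lemma}

\begin{proof}
We use Plancherel's formula, $\|t^xh\|^2=(2\pi)^{-1}\int_{\mathbb R}|\cM h(x-\frac12+\mathrm iy)|^2\rmd y$.

(a) On the line $\Re s=-1/2$ we have $|B_\Lambda(s)|=1$ and $|s|=|1+s|$. Hence $\|\phi_\Lambda\|=1$. The transform of $t\mapsto\int_0^1h(ut)\rmd u$ is $\{\cM h(0)-\cM h(s)\}/s$, and $B_\Lambda(0)=1/\sigma_\Lambda$. This gives $\cM\psi_\Lambda$ and its value at $0$. Its poles show that $\psi_\Lambda$ is a combination of the functions $t^\lambda(\log t)^j$, with $j$ less than the multiplicity of $\lambda$ in $\Lambda$. These functions are orthogonal to $\phi_\Lambda$, because $\cM\phi_\Lambda$ vanishes at $\lambda$ with that multiplicity. Finally, Poisson's formula for the half-plane $\Re s>-1/2$ gives $(2\pi)^{-1}\int B_\Lambda(s)|s|^{-2}\rmd y=B_\Lambda(0)$. Therefore $\|\psi_\Lambda\|^2=1+\sigma_\Lambda^{-2}-2\sigma_\Lambda^{-2}$.

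(b) Put $e_\lambda(s)=(s-\lambda)/(s+1+\lambda)$. Integration by parts gives $\cM(t\phi_\Lambda')=\phi_\Lambda(1)-B_\Lambda$, and $\phi_\Lambda(1)=B_\Lambda(\infty)$. So, up to a sign depending only on the length of $\Lambda$,
\[
\cM\phi_\Lambda=(1+s)^{-1}\prod e_\lambda,\qquad\cM(t\phi_\Lambda')=1-\prod e_\lambda .
\]
On the line $\Re s=-3/4$,
\[
|e_\lambda|\le\frac{4\lambda+3}{4\lambda+1},\qquad|1-e_\lambda|\le\frac{1+2\lambda}{|1+s|},\qquad
\Bigl|\frac{\partial e_\lambda}{\partial\lambda}\Bigr|=\frac{|1+2s|}{|s+1+\lambda|^2}\le\frac2{|1+s|}.
\]
The function $1/|1+s|$ is bounded and square integrable on this line. The logarithm of $(4\lambda+3)/(4\lambda+1)$ is Lipschitz on $[0,\infty)$, so replacing any of the entries of $\Lambda$ by those of $\Lambda'$ changes $\Pi_\Lambda$ by a bounded factor. Telescoping the products now proves the bounds for $\phi$. Those for $\psi$ follow from $\|h(u\,\cdot)\|_*\le u^{-1/4}\|h\|_*$ for $0<u\le1$.
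\end{proof}

We may assume that $X_{n-i+1:n}=U(1/V_i)$, where $V_1<\dots<V_n$ are uniform order statistics. By R\'enyi's representation, the variables $E_i=i\log(V_{i+1}/V_i)$, $i\le k$, are independent standard exponential and independent of $V_{k+1}$. The moments of the Beta distribution give $\E(nV_i-i)^4\le ci^2$. In particular, the event $\Omega_k=\{nV_{k+1}\le2k\}$ has probability at least $1-c/k$.

Let $k<n/2$, and consider any decomposition
\begin{equation}\label{E:decomp}
\eta(kt/n)=\sum_jb_jt^{\lambda_j}+R(t),\qquad0<t\le2,
\end{equation}
with finitely many terms and all $\lambda_j\ge\nu$, for a fixed $\nu\in(0,1]$. Put
\begin{gather*}
\eps=\sup_{0<t\le2}|R(t)|,\qquad\omega=\sum_j(1+\lambda_j)^22^{\lambda_j}|b_j|,\\
G(t)=\gamma-\sum_j\lambda_jb_jt^{\lambda_j},\qquad\xi(t)=G(t)(E_{\lceil kt\rceil}-1).
\end{gather*}
On $(0,2]$ we have $|G-\gamma|\le\omega$ and $|G'(t)|\le\omega t^{\nu-1}$.

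\begin{lemma}\label{L:approx}
Let $\omega\le\gamma/2$. There are a constant $c=c(\gamma,\nu)$ and a random variable $\Xi$ with $\E\Xi^2\le c/k$ such that on $\Omega_k$, simultaneously for all $h$ with $\|h\|_*<\infty$,
\[
|\ip h{Y_k-G-\xi}|\le\omega\,\Xi\,\|h\|+2\eps\|h\|_*,\qquad|\ip h\xi|\le\Xi\,\|h\|_*.
\]
For nonrandom $h$, we also have $\E\ip h\xi^2\le c\|h\|^2/k$.
\end{lemma}

\begin{proof}
Put $t_i=nV_i/k$ and $R_i=R(t_i)$. For $t\in I_i$, the mean value theorem gives
\[
Y_k(t)=i\int_{t_i}^{t_{i+1}}G(u)\frac{\mathrm du}u+i(R_i-R_{i+1})=E_iG(t_i^*)+i(R_i-R_{i+1})
\]
for some $t_i^*\in[t_i,t_{i+1}]$. We treat the two terms in turn, and then $\xi$.

\emph{1. The smooth part.} As $|x^\nu-1|\le|x-1|$ for $x\geq0$, we have for $t\in I_i$
\[
|G(t_i^*)-G(t)|\le\frac\omega\nu\,|(t_i^*)^\nu-t^\nu|\le\omega Q_i,\qquad
Q_i=\frac{(i/k)^\nu}{\nu i}\bigl(|nV_i-i|+|nV_{i+1}-i|+1\bigr).
\]
By the Cauchy--Schwarz inequality, $\E(E_i^2Q_i^2)\le c(i/k)^{2\nu}/i$, and the sum of these bounds over $i\le k$ is at most $c$. So $\Xi_1^2=k^{-1}\sum_iE_i^2Q_i^2$ has mean at most $c/k$. Replacing $E_iG(t_i^*)$ by $E_iG(t)=G(t)+\xi(t)$ changes the inner product with $h$ by at most $\omega\Xi_1\|h\|$.

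\emph{2. The remainder.} Put $w_i=\int_{I_i}h$ and $w_0=0$. Summation by parts gives
\[
\Bigl|\sum_{i=1}^kiw_i(R_i-R_{i+1})\Bigr|\le2\eps\sum_{i=1}^k\bigl\{|w_i|+(i-1)|w_i-w_{i-1}|\bigr\}.
\]
For $i\ge2$, $w_i-w_{i-1}=k^{-1}\int h'(u)(1-|ku-i+1|)_+\rmd u$. Moreover, $k^{-1}\sum_i(i-1)(1-|ku-i+1|)_+\le u$. The right-hand side above is thus at most $2\eps\int_0^1(|h|+|th'|)\le2\eps\|h\|_*$.

\emph{3. The noise.} For nonrandom $h$, $\E\ip h\xi^2=\sum_i(\int_{I_i}hG)^2\le c\|h\|^2/k$. In particular, $W(t)=\int_0^t\xi$ satisfies $\E W(t)^2\le ct/k$. For arbitrary $h$, by \eqref{E:star},
\[
|\ip h\xi|=|h(1)W(1)-\ip{h'}W|\le\Xi_2\|h\|_*,\qquad\Xi_2=|W(1)|+\|t^{-3/4}W\|,
\]
and $\E\Xi_2^2\le c/k$. Take $\Xi=\Xi_1+\Xi_2$.
\end{proof}

\begin{proposition}\label{P:CLT}
Let $k$ be intermediate, and let \eqref{E:decomp} hold for each $n$, with $\omega\to0$. Let $\Lambda=\Lambda_n$ be nonrandom lists with entries at least $\nu$ and $\liminf\sigma_\Lambda>1$. Let $\hL$ have the same length as $\Lambda$ with probability tending to one. Suppose that
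\begin{gather}
N_\Lambda=o(k^{1/4}),\qquad\sqrt kN_\Lambda\eps\to0,\qquad N_\Lambda|\hL-\Lambda|=o_p(1),\label{E:C1}\\
\sqrt k\sum_j|b_j|\,|B_{\hL}(\lambda_j)|=o_p(1).\label{E:C2}
\end{gather}
Then the conclusions of Theorem~\ref{T:main} hold.
\end{proposition}

\begin{proof}
\emph{1. Linearization.} Since $|\hL-\Lambda|=o_p(1)$ and the entries are bounded below, $\sigma_{\hL}/\sigma_\Lambda=1+o_p(1)$ and $A_{\hL}-A_\Lambda=o_p(1)$. Lemmas~\ref{L:weights} and~\ref{L:approx} and condition \eqref{E:C1} give
\[
\ip{\phi_{\hL}}{Y_k}=\ip{\phi_{\hL}}G+\ip{\phi_\Lambda}\xi+o_p(k^{-1/2}),
\]
and likewise for $\psi$. By \eqref{E:phi} and Lemma~\ref{L:weights}(a),
\begin{equation}\label{E:bias}
\ip{\phi_{\hL}}G=\frac\gamma{\sigma_{\hL}}-\sum_j\frac{\lambda_jb_j}{1+\lambda_j}B_{\hL}(\lambda_j),\qquad
\ip{\psi_{\hL}}G=\frac{\sum_jb_j-\gamma A_{\hL}}{\sigma_{\hL}}-\sum_jb_jB_{\hL}(\lambda_j).
\end{equation}
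In view of \eqref{E:C2}, it follows that
\begin{align*}
(\hat\gamma-\gamma)/\sigma_\Lambda&=\ip{\phi_\Lambda}\xi+o_p(k^{-1/2}),\\
\Bigl\{\hat\eta-\sum_jb_j-A_\Lambda(\hat\gamma-\gamma)\Bigr\}\Big/\sigma_\Lambda&=\ip{\psi_\Lambda}\xi+o_p(k^{-1/2}).
\end{align*}

\emph{2. The threshold.} Put $V=V_{k+1}$ and $V'=\bF(X_{n-k:n})\le V$. The function $U(1/\cdot)$ is constant on $(V',V]$, whereas $\log U(n/(kt))-R(t)$ has derivative $-G(t)/t\le-\gamma/(2t)$. Hence $0\le\log(V/V')\le4\eps/\gamma$ on $\Omega_k$. We obtain $Z_{k,n}=\sqrt k(nV/k-1)+o_p(1)$. The leading term is asymptotically standard normal and independent of $\xi$. Furthermore,
\[
\eta_n=\eta(V)+\gamma\log(V'/V)=\sum_jb_j(nV/k)^{\lambda_j}+O_p(\eps)=\sum_jb_j+o_p(k^{-1/2}).
\]

\emph{3. Normality.} Let $h=x\phi_\Lambda+y\psi_\Lambda/\|\psi_\Lambda\|$ with $x^2+y^2=1$. Then $\|h\|=1$ and $\|h\|_*=o(k^{1/4})$. As $|G-\gamma|\le\omega\to0$, we have $\ip h\xi=\gamma\sum_iw_i(E_i-1)+o_p(k^{-1/2})$, where $w_i=\int_{I_i}h$. By \eqref{E:star}, $\sqrt k\max_i|w_i|\le4k^{-1/4}\|h\|_*\to0$. Poincar\'e's inequality on each $I_i$, $i\ge2$, gives
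\[
0\le1-k\sum_iw_i^2\le\int_0^{1/k}h^2+k^{-2}\int_{1/k}^1(h')^2\le k^{-1/2}\|h\|_*^2\to0 .
\]
By Lyapunov's theorem, $\sqrt k\ip h\xi\dto N(0,\gamma^2)$. The Cram\'er--Wold device completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{T:main} and~\ref{T:adapt}}\label{A:main}

Constants may now depend on $F$. For $s\ge0$, the factor of $B_\Lambda(s)$ belonging to $\lambda$ has modulus at most $\min(1,|\lambda-s|)$. For intermediate $\ell$ and fixed $x_0$, Kolmogorov's inequality applied to $\log V_i=\log V_{\ell+1}-\sum_{j=i}^\ell E_j/j$ shows that
\begin{equation}\label{E:unif}
\sup_{0\le x\le x_0}\bigl|\log(nV_{\lfloor\ell e^{-x}\rfloor+1}/\ell)+x\bigr|=O_p(\ell^{-1/2}).
\end{equation}

\subsection*{Case (i)}
Take a single term in \eqref{E:decomp}, with $\lambda_1=r$ and $b_1=\eta(k/n)=O(k^{-1/2})$. For a function that is regularly varying at infinity with negative index, the defining limit is uniform on $[1/2,\infty)$ \citep[Theorem~1.5.2]{BGT}. Hence $\eps=o(|b_1|)$. As $|B_{\hL}(r)|\le|\hat r-r|=o_p(1)$, Proposition~\ref{P:CLT} applies.

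\subsection*{Cases (ii) and (iii)}
Put $\theta=n_\beta/n$, so that $\theta^\beta\sim n_\beta^{-1/2}$. We first show that
\begin{equation}\label{E:prony}
\Pr(\hat p=p)\to1,\qquad\hat\lambda_j-\lambda_j=O_p(\theta^{\beta-\lambda_j}),\quad j=1,\dots,p.
\end{equation}
By \eqref{E:unif}, uniformly for $x$ in bounded sets,
\[
D_{n_\beta}(x)=\gamma\log(C/\theta)+\gamma x+\sum_{j\le p}c_j\theta^{\lambda_j}e^{-\lambda_jx}+O_p(\theta^\beta).
\]
The operator $(S-1)^2$ annihilates affine functions, and $S$ multiplies $e^{-\lambda_jx}$ by $y_j=e^{-\lambda_j}$. So $\Delta(y_1,\dots,y_p)=O_p(\theta^\beta)$. This already proves \eqref{E:prony} if $p=0$. For $p\geq1$, the functions $e^{-\lambda_jx}$ are linearly independent on $[0,1]$. Therefore, uniformly in vectors $z$ of length at most $p$,
\[
\Delta(z)\ge c\max_{j\le p}\theta^{\lambda_j}\prod_i|y_j-z_i|-O_p(\theta^\beta).
\]
If $z$ has fewer than $p$ entries, some $y_j$ is at distance at least $c$ from all of them. Then $\Delta(z)\ge c\theta^{\lambda_p}-O_p(\theta^\beta)$, which exceeds $n_\beta^{-1/2}\log n$ with probability tending to one. Hence $\Pr(\hat p=p)\to1$. On this event $\Delta(\hat z)\le\Delta(y)$, so $\prod_i|y_j-\hat z_i|=O_p(\theta^{\beta-\lambda_j})=o_p(1)$ for each $j$. Each of the $p$ distinct points $y_j$ thus attracts exactly one $\hat z_i$, the others staying away from it. This proves \eqref{E:prony}.

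In case (ii), take $b_j=c_j(k/n)^{\lambda_j}$ for $j\le p$. Then $\sqrt k\,\eps=O\{(k/n_\beta)^{\beta+1/2}\}\to0$, and
\[
\sqrt k\,|b_jB_{\hL}(\lambda_j)|=O_p\{\sqrt k(k/n)^{\lambda_j}\theta^{\beta-\lambda_j}\}=O_p\{(k/n_\beta)^{\lambda_j+1/2}\}=o_p(1).
\]
In case (iii), include the term with exponent $\beta$ as well, if there is one. Then $\eps=o\{(k/n)^\beta\}=o(k^{-1/2})$ and $B_{\hL}(\beta)=0$. For $j\le p$ we have $|B_{\hL}(\lambda_j)|\le|\hat\lambda_j-\lambda_j|^2$, so that $\sqrt k\,|b_jB_{\hL}(\lambda_j)|=O_p(\theta^{\beta-\lambda_j})=o_p(1)$. In both cases Proposition~\ref{P:CLT} applies.

\subsection*{Case (iv)}
We need two lemmas. Write $B_{m,\mu}$ for $B_{(\mu,2\mu,\dots,m\mu)}$.

\begin{lemma}\label{L:lattice}
There is $c=c(r)$ such that, for $1\le j\le m$ and $|\mu-r|\le r/(2m)$,
\[
|B_{m,\mu}(r)|\ge c^{-1}|\mu-r|\,m^{-2-1/r},\qquad|B_{m,\mu}(jr)|\le c\,j^{3+1/r}|\mu-r|\,m^{-2-1/r}.
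\]
\end{lemma}

\begin{proof}
For $2\le i\le m$, the number $v_i=(i\mu-r)/(i\mu+1+r)$ is positive and
\[
\log v_i=-(2+1/r)/i+O\{i^{-2}+(im)^{-1}\}.
\]
So $\prod_{i=j+1}^mv_i$ lies between two constant multiples of $(j/m)^{2+1/r}$. Consider the factors of $B_{m,\mu}(jr)$. Those with $i<j$ have modulus at most one. The one with $i=j$ has modulus $j|\mu-r|/(j\mu+1+jr)$. Those with $i>j$ lie in $[0,v_i]$, because $i\mu\ge jr$, and they equal $v_i$ if $j=1$.
\end{proof}

Let $F\in\cA(\rho)$, and choose $Q$ with $|c_j|\le Q^j$ for all $j$. In \eqref{E:decomp} take $\lambda_j=jr$ and $b_j=c_j(k/n)^{jr}$ for $j\le m$. If $k/n$ is below a constant depending on $F$, then
\begin{equation}\label{E:trunc}
\omega\le c(k/n)^r,\qquad\eps\le2\{Q(2k/n)^r\}^{m+1},
\end{equation}
and, by Lemma~\ref{L:lattice},
\begin{equation}\label{E:leak}
\sum_{j\le m}|b_jB_{m,\mu}(jr)|\le c\,(k/n)^r|\mu-r|\,m^{-2-1/r},\qquad|\mu-r|\le r/(2m).
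\end{equation}

\begin{lemma}\label{L:rhat}
We have $\Pr(r\in J)\to1$. Further, there are $\theta_0,c>0$ such that for large $n$ and $n/(2\log n)\le\ell\le\theta_0n$, on the event $\Omega_\ell\cap\{r\in J\}$,
\[
|\hat r_\ell-r|\le\Xi_\ell'\,(n/\ell)^rM^{2+1/r},\qquad\text{where }\E(\Xi_\ell')^2\le c/\ell.
\]
\end{lemma}

\begin{proof}
By \eqref{E:unif}, for $x\in\{0,1\}$,
\[
(S-1)^2D_{\ell_0}(x)=c_1(\ell_0/n)^r(1-e^{-r})^2e^{-rx}+O_p\{(\ell_0/n)^{2r}+\ell_0^{-1/2}\}.
\]
Hence $\tilde r-r=O_p(e^{-r\sqrt{\log n}})$, which gives the first claim.

Apply Lemma~\ref{L:approx} with $(k,m)$ replaced by $(\ell,M)$. For $\theta_0$ small enough, \eqref{E:trunc} gives $\omega\le\gamma/2$ and $\eps\le1/n$. Abbreviate $\phi_\mu=\phi_{(0,\mu,\dots,M\mu)}$. On $\{r\in J\}$, every $\mu\in J$ satisfies $|\mu-r|\le2e^{-(\log n)^{1/3}}$, which is smaller than every power of $1/M$. By Lemma~\ref{L:weights}(b), $\|\phi_\mu-\phi_r\|_*\le1$ and $\|\phi_\mu\|_*\le\sqrt n$ for large $n$. Consequently,
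\begin{equation}\label{E:noise}
\sup_{\mu\in J}|\ip{\phi_\mu}{Y_\ell-G}|\le\Xi'':=|\ip{\phi_r}\xi|+c\,\Xi+2n^{-1/2},\qquad\E(\Xi'')^2\le c/\ell.
\end{equation}
On the other hand, by \eqref{E:phi},
\[
\ip{\phi_\mu}G=\sum_{j=1}^Mc_j(\ell/n)^{jr}\Bigl(\frac{jr}{1+jr}\Bigr)^2B_{M,\mu}(jr).
\]
This vanishes at $\mu=r$. By Lemma~\ref{L:lattice} and $c_1\ne0$, the first term is at least twice the sum of the others in modulus, provided $\theta_0$ is small. So $|\ip{\phi_\mu}G|\ge c(\ell/n)^r|\mu-r|M^{-2-1/r}$ on $J$. The definition of $\hat r_\ell$ and \eqref{E:noise} give $|\ip{\phi_{\hat r_\ell}}G|\le2\Xi''$, and the result follows.
\end{proof}

We now check the conditions of Proposition~\ref{P:CLT}. Put $u=\log(n/k)$, so that $u\to\infty$ and $\ell\sim n/u$. Note that $m=\lceil\log k\rceil$ satisfies \eqref{E:m}. By \eqref{E:m} and \eqref{E:trunc}, $\omega\to0$ and $\eps=O(k^{-1/2-\epsilon})$ for some $\epsilon>0$. The quantity $N_\Lambda$ is bounded by a power of $\log k$, and $|\hL-\Lambda|\le2m^2e^{-(\log n)^{1/3}}$ on $\{r\in J\}$. Thus \eqref{E:C1} holds.

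By \eqref{E:m} again, $\log n=u+\log k\le cmu$, so that $M/m\le cu$. By \eqref{E:leak} and Lemma~\ref{L:rhat}, the left-hand side of \eqref{E:C2} is
\[
O_p\bigl\{(k/\ell)^{r+1/2}(M/m)^{2+1/r}\bigr\}=O_p\bigl\{(ue^{-u})^{r+1/2}u^{2+1/r}\bigr\}=o_p(1).
\]
This completes the proof of Theorem~\ref{T:main}.\qed

\subsection*{Proof of Theorem~\ref{T:adapt}}
Put $k_i=\lfloor ne^{-i}\rfloor$, and fix $i_0\geq1$ with $e^{-i_0}\le\theta_0$. We work on the intersection of $\{r\in J\}$ and the events $\Omega_{k_i}$, $i_0\le i\le i_n$; its probability tends to one. On this event, $s_n$ lies between two constant multiples of $n^{-1/2}M^{1/r}$, and $\sigma_{\hL}\le cM^{1/r}$ at each level $k_i$.

The argument for \eqref{E:noise} applies equally to the lists $(\mu,\dots,M\mu)$. Combine the resulting bound with \eqref{E:bias}, \eqref{E:leak} and Lemma~\ref{L:rhat}, all with $k=\ell=k_i$ and $m=M$. This yields
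\[
|\hat\gamma^{(i)}-\gamma|\le e^{i/2}s_nW_i,\qquad\E W_i^2\le c,\qquad i_0\le i\le i_n.
\]
Fix $j\ge i_0$. By Chebyshev's inequality, outside an event of probability at most $c\sum_{i\ge j}e^{-i}$, we have $|\hat\gamma^{(i)}-\gamma|\le e^is_n/2$ for all $j\le i\le i_n$. Then $\hat\jmath\le j$, and
\[
|\hat\gamma^{(\hat\jmath)}-\gamma|\le|\hat\gamma^{(\hat\jmath)}-\hat\gamma^{(j)}|+|\hat\gamma^{(j)}-\gamma|\le2e^js_n .
\]
Since $j$ can be taken arbitrarily large, the theorem follows.\qed

\section{Proof of Theorem~\ref{T:opt}}\label{A:opt}

\emph{1. Sufficiency.} For (a), use Theorem~\ref{T:main}(i) with $k=\kappa$ and $\hat r=r$. For (b) and (c), use case (iii), taking $\beta$ large in (c). The first claim in (d) follows from Theorem~\ref{T:adapt}. For the second, use case (iv) with $m=\lceil\log\kappa\rceil$ and $k=\lceil\kappa\sigma_\Lambda^2\rceil$. By \eqref{E:sigma}, $k=o(n)$ and $\log k\sim\log\kappa$, so \eqref{E:m} holds.

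\medskip
\emph{2. A family of distributions.} Let $g$ be locally absolutely continuous on $(0,1]$, with $1<g<4$ and $|tg'(t)|\le\max(1,r)$ almost everywhere. Let $P_g$ be the distribution with $\log U(1/t)=q_g(t)=\int_t^1g(u)\rmd u/u$. For all $g$ used below, $\gamma=g(0+)$ and $\eta(t)=-\int_0^t\{g(u)-\gamma\}\rmd u/u$. We claim that the Kullback--Leibler divergence between two such distributions satisfies
\begin{equation}\label{E:KL}
\mathrm{KL}(P_g,P_{g+h})\le c_*\|h\|^2,
\end{equation}
with $c_*$ depending on $r$ only.

Under $P_g$, the hazard rate of $\log X$ at the point $q_g(t)$ is $1/g(t)$. For two laws with hazard rates $\mu_0$ and $\mu_1$, Fubini's theorem shows that the divergence is the mean of $\mu_1/\mu_0-1-\log(\mu_1/\mu_0)$ under the first law. Here the ratio lies in $[1/4,4]$. Defining $t'$ by $q_{g+h}(t')=q_g(t)$, we find that the divergence is at most $c\int_0^1\{(g+h)(t')-g(t)\}^2\rmd t$. Since $g+h>1$,
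\[
|\log(t'/t)|\le|q_{g+h}(t')-q_{g+h}(t)|=\Bigl|\int_t^1h(u)\frac{\mathrm du}u\Bigr|.
\]
Therefore $|(g+h)(t')-g(t)|\le|h(t)|+\max(1,r)\,|\int_t^1h(u)\rmd u/u|$. By Hardy's inequality, the last integral has norm at most $2\|h\|$ as a function of $t$. This proves \eqref{E:KL}.

\medskip
\emph{3. A category argument.} Let $\cO$ be a non-empty open set of such functions $g$, in a complete metrizable affine space in which convergence implies uniform convergence. Suppose that $\sqrt\kappa(T_n-\gamma)=O_p(1)$ under $P_g$ for each $g\in\cO$. The sets
\[
\cO_{K,N}=\bigl\{g\in\cO:P_g^n\bigl(\sqrt\kappa\,|T_n-g(0+)|>K\bigr)\le1/4\ \text{ for all }n\ge N\bigr\},\qquad K,N\in\mathbb N,
\]
then cover $\cO$. They are closed in $\cO$, by Fatou's lemma and because $g\mapsto P_g^n$ is continuous in total variation by \eqref{E:KL}. By Baire's theorem, one of them has an interior point $g$. If the limit law is $N(0,\gamma^2)$ for every member of $\cO$, the sets with $K=8$ already cover $\cO$, so that we may take $K=8$.

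Now let $h_n\to0$ in the space along a subsequence, with $h_n(0+)=\theta_n:=3K/\sqrt\kappa$. Eventually $g+h_n\in\cO_{K,N}$. The total variation distance between $P_g^n$ and $P_{g+h_n}^n$ is then at least $1/2$. By Pinsker's inequality and \eqref{E:KL},
\begin{equation}\label{E:two}
c_*\,n\|h_n\|^2\ge1/2\qquad\text{for all large $n$ in the subsequence.}
\end{equation}

\medskip
\emph{4. Necessity in (a)--(c).} In (a), put $g_0(t)=-r^2\int_0^{\min(t,t_0)}a_0(1/u)\rmd u/u$ and $w=|g_0|$. Here $t_0$ is so small that the integrand has constant sign and $|g_0|+|tg_0'|<1/2$. By Karamata's theorem, $g_0(t)\sim-ra_0(1/t)$ as $t\downarrow0$. In (b), put $g_0=0$ and $w(t)=t^\beta$.

Consider the functions $g=\gamma+g_0+v$, where $v\in C^1(0,1]$ and $|v|+|tv'|=o(w)$ as $t\downarrow0$. The pairs $(\gamma,v)$ form a Banach space with norm $|\gamma|+\sup(|v|+|tv'|)/w$. In (c), take $g_0=0$ and use the Fr\'echet space defined by all the weights $w(t)=t^\beta$, $\beta\in\mathbb N$. Let $\cO$ be given by $2<\gamma<3$ and $\sup(|v|+|tv'|)<1/2$.

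Each $P_g$ with $g\in\cO$ belongs to the class in question. In (b) and (c), $\eta(t)=o(t^\beta)$. In (a), $\eta(t)\sim a_0(1/t)$, so that $a\sim a_0$ and $\delta(x)=\gamma\{e^{\eta(\bF(x))/\gamma}-1\}\sim a_0(1/\bF(x))$, which is regularly varying of index $\rho/\gamma$.

If the stated condition on $\kappa$ fails, then $\sqrt\kappa\,w(\kappa/n)\to\infty$ along a subsequence. In (c) this holds for all $\beta$ along one subsequence, on which $\log\kappa/\log n\to1$. Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
\[
h_n(t)=\theta_n\chi(t/t_n),\qquad t_n=\kappa/(36c_*K^2n).
\]
The function $h_n-\theta_n$ vanishes on $(0,t_n/2]$, and $w$ is nondecreasing and regularly varying at $0$. So the norm of $h_n$ is at most $c\theta_n/w(t_n/2)\le c/\{\sqrt\kappa\,w(\kappa/n)\}\to0$. But $c_*n\|h_n\|^2\le c_*n\theta_n^2t_n=1/4$, contradicting \eqref{E:two}.

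\medskip
\emph{5. Necessity in (d).} Fix an integer $l$ with $2lr>1$ and a number $L\ge1$, and put $\varrho=e^{1/(4lL)}$. Consider the open ellipse with foci $0$ and $1$ whose semi-axes sum to $\varrho/2$. We use the Banach space of bounded analytic functions $f$ on this ellipse that are real on $[0,1]$, and identify $f$ with $g(t)=f(t^r)$. Let $\cO$ be given by $1<f<4$ and $0<f'<1$ on $[0,1]$. Then $|tg'|\le r$ and $P_g\in\cA(\rho)$ for every member of $\cO$.

Put $m=\lceil L\log n\rceil$, and define a polynomial $P$ of degree $l(m-1)$ by
\[
P(\sin^2x)=\Bigl(\frac{\sin mx}{m\sin x}\Bigr)^{2l}.
\]
We have $P(0)=1$ and $0\le P(z)\le\min\{1,(m^2z)^{-l}\}$ on $[0,1]$. For $h_n(t)=\theta_nP(t^r)$, it follows that
\[
\|h_n\|^2\le\theta_n^2m^{-2/r}\int_0^\infty\min(1,y^{-2lr})\rmd y.
\]
By Bernstein's inequality for polynomials, $|P|\le\varrho^{l(m-1)}\le n^{1/4}$ on the ellipse. Hence $h_n\to0$ in the space along those $n$ for which $\kappa\ge n^{3/4}$, if there are infinitely many. Applying \eqref{E:two} to these $n$, the others being harmless, we obtain
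\[
\limsup_{n\to\infty}\frac{\kappa\,(\log n)^{2/r}}{n}\le c\,K^2L^{-2/r},
\]
with $c$ depending on $r$ only. Taking $L=1$ proves the first claim in (d). If the limit law is $N(0,\gamma^2)$, then $K=8$ serves for every $L$, and letting $L\to\infty$ proves the second.\qed

\end{document}
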